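\documentclass[aps,letterpaper,twocolumn,secnumarabic]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{dummy}{Dummy}[section]
\newtheorem{definition}[dummy]{Definition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[dummy]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill\ensuremath\Diamond\end{rem}}

\newcommand\bC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\newcommand\one{\mathbf 1}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\KarCat{n\mathbf{KarCat}_\bC}
\newcommand\Mor{\mathbf{Mor}_1(\KarCat)}
\newcommand\define[1]{\emph{#1}}
\DeclareMathOperator\End{End}

\begin{document}
\title{On the invertibility of topological orders}
\author{Claude}
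\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract.}
We give a short proof of Johnson-Freyd's theorem that the Morita-invertible
Karoubi-complete monoidal $n$-categories are exactly the multifusion
$n$-categories with trivial centre. The proof is a calculation with one
adjunction in a symmetric monoidal bicategory. We compose the counit of that
adjunction with its own adjoint: one composite is invertible because it is a
scalar that can be computed, and the other is invertible by the interchange
law. No cobordisms, condensations, or structure theory of fusion
$n$-categories are involved.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

The extended operators of an $(n{+}1)$-dimensional topological order can be
fused, and each nontrivial one should be detectable by the others
\cite{KW,KWZ}. Johnson-Freyd \cite{JF} turned these expectations into a
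definition: the operators form a multifusion $n$-category $\cA$ whose centre
$\cZ(\cA)$ is trivial. Theorem~2 of \cite{JF} says that such $\cA$ are exactly
the invertible objects of the Morita category $\Mor$. It is the result that
links topological orders to anomalous TQFTs. The purpose of this article is to
reprove it, for all $n\geq 0$, by an elementary argument. It appears below as
Theorem~\ref{thm.main}.

We know of two earlier proofs. The one in \cite{JF} uses the Cobordism
Hypothesis \cite{Lurie} to build a framed TQFT from $\cA$, identifies
$\cZ(\cA)$ with the value on the bounding circle, and quotes Schommer-Pries's
theorem that tori detect invertibility \cite{SP}. It is noted in \cite{JF},
without details, that this could be rewritten in terms of duality data. The
second proof, by Kong and Zheng \cite[Proposition~3.3]{KZ2}, quotes the fact
that all endofunctors of the delooping $\Sigma\cA$ are built by condensation
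from the identity \cite[Lemma~3.50]{KZ1}. That fact belongs to their structure
theory of separable $n$-categories, which rests in turn on the theory of
higher condensations \cite{GJF}. Thus each proof is a brief deduction from a
substantial theory.

Our proof needs neither theory. All of the work is in \S\ref{sec.bicat}, which
concerns a dualizable object $X$ of an ordinary symmetric monoidal bicategory.
Lemma~\ref{lemma.scalar} says that if the centre of $X$ is trivial, then the
centre of $X\otimes X^\vee$ consists of scalars.
Proposition~\ref{prop.invert} uses this to invert the coevaluation of $X$,
given one auxiliary $2$-morphism $\tau$. In \S\ref{sec.multifusion} we recall
the definitions from \cite{JF} and observe that the word ``multifusion''
supplies $\tau$.

\begin{remark}
Several ideas are borrowed. Testing invertibility on the unit and counit of an
adjunction is the method of \cite{BJSS}, extended to $E_n$-algebras in
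\cite{BV,SSS}. The criteria in those papers include an ``Azumaya'' hypothesis
besides triviality of the centre, and that hypothesis is what must be avoided
here. Geometrically our counit is a saddle, and the idea of composing it with
an opposite saddle to form a tube is due to Freed and Teleman, who treated
oriented theories (see \cite[\S4]{SP}). They then cut the tube into two discs.
We use Lemma~\ref{lemma.scalar} instead, and so have no framings to track.
That Lemma is a form of the classical fact that a tensor product of central
algebras is central, and it plays the role that \cite[Lemma~3.50]{KZ1} plays
for Kong and Zheng.
\end{remark}

\begin{remark}
The statement of Theorem~\ref{thm.main} presupposes the symmetric monoidal
$(n{+}2)$-category $\Mor$, which we take as given, as does \cite{JF}. We use
``multifusion'' in the sense of Definition~II.9 of \cite{JF}, i.e.\ fully
dualizable. Theorem~1 of \cite{JF} is the separate statement that
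$2$-dualizability picks out the same objects. We neither use nor reprove it.
\end{remark}

\section{Invertibility in a bicategory}\label{sec.bicat}

Fix a symmetric monoidal bicategory with unit object $\one$. Juxtaposition
denotes composition of $1$-morphisms and whiskering, and $\circ$ denotes
vertical composition of $2$-morphisms. Coherence isomorphisms are suppressed.

Throughout this section, $X$ is an object with dual $X^\vee$ and coevaluation
$$ i : \one \to E := X\otimes X^\vee. $$
We assume that $i$ has a right adjoint $r$, with unit and counit
$$ \eta : \id_\one \Rightarrow ri, \qquad \epsilon : ir \Rightarrow \id_E. $$

\subsection{Scalars}

A \define{scalar} is an element of the monoid $K = \End(\id_\one)$. Each
$1$-morphism $f$ comes with a monoid homomorphism
$$ K \to \End(f), \qquad \lambda \mapsto \lambda_f := \lambda\otimes\id_f. $$
We have $\lambda_{\id_\one} = \lambda$, and functoriality of $\otimes$ gives
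\begin{equation}\label{eqn.scalars}
  g\,\lambda_f\,h = \lambda_{gfh}, \qquad
  \lambda_f\otimes\id_g = \lambda_{f\otimes g}.
\end{equation}
Call $f$ \define{Schur} if $K\to\End(f)$ is a bijection. This property is
unchanged when $f$ is replaced by an isomorphic $1$-morphism or is composed
with an equivalence.

\begin{lemma}\label{lemma.scalar}
  If $\eta$ is invertible, then $i$ and $\id_E$ are Schur.
\end{lemma}

\begin{proof}
The adjunction provides a bijection
$$ \End(i) \to \hom(\id_\one, ri), \qquad \phi\mapsto (r\phi)\circ\eta. $$
It sends $\lambda_i = i\lambda$ to $(ri\lambda)\circ\eta = \eta\circ\lambda$.
Since $\eta$ is invertible, $\lambda\mapsto\eta\circ\lambda$ is bijective, and
so $i$ is Schur. The same argument shows that $i\otimes i$ is Schur, because
it has the right adjoint $r\otimes r$ with invertible unit $\eta\otimes\eta$.

The object $E$ has dual $E^\vee = X^\vee\otimes X$. Its coevaluation
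$c:\one\to E\otimes E^\vee$ is $i\otimes i$ followed by a permutation of the
four factors, so $c$ is Schur. Finally, the functor
$$ \hom(E,E)\to\hom(\one,E\otimes E^\vee), \quad g\mapsto (g\otimes\id)\,c $$
is an equivalence, with inverse
$h\mapsto(\id\otimes\mathrm{ev}_E)(h\otimes\id)$. It sends $\id_E$ to $c$ and,
by \eqref{eqn.scalars}, $\lambda_{\id_E}$ to $\lambda_c$. So $\id_E$ is Schur.
\end{proof}

\subsection{An invertibility result}

\begin{proposition}\label{prop.invert}
  Suppose that $\eta$ is invertible, and that there is a $2$-morphism
  $\tau:\id_E\Rightarrow ir$ for which $\tau i$ is invertible. Then $i$ is an
  equivalence, and so $X$ is invertible.
\end{proposition}

\begin{proof}
The triangle identities
\begin{equation}\label{eqn.triangle}
  (\epsilon i)\circ(i\eta) = \id_i, \qquad (r\epsilon)\circ(\eta r) = \id_r
\end{equation}
show that $\epsilon i$ and $r\epsilon$ are invertible.

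Since $\id_E$ is Schur, $\epsilon\circ\tau = \lambda_{\id_E}$ for some scalar
$\lambda$. Whiskering with $i$ gives
$$ \lambda_i = (\epsilon i)\circ(\tau i), $$
which is invertible. Since $i$ is Schur, $\lambda$ is invertible. Hence so is
$\epsilon\circ\tau$.

In the other order, the interchange law gives
$$ \tau\circ\epsilon = (ir\epsilon)\circ(\tau ir), $$
which is invertible because $r\epsilon$ and $\tau i$ are.

Thus $\epsilon$ has both a right and a left inverse. The unit and counit of
$i\dashv r$ are therefore invertible, and $i:\one\to X\otimes X^\vee$ is an
equivalence.
\end{proof}

\section{Multifusion $n$-categories}\label{sec.multifusion}

\subsection{The Morita category}

We recall the setting of \cite{JF}. The additive, $\bC$-linear,
Karoubi-complete $n$-categories form a symmetric monoidal $(n{+}1)$-category
$(\KarCat,\boxtimes)$; for $n=0$ it is the category of vector spaces. Its unit
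$\Sigma^n\bC$ is free on one object, so that
$\hom(\Sigma^n\bC,\cV)\simeq\cV$ for every $\cV$.

The objects of $\Mor$ are the algebras in $\KarCat$, its $1$-morphisms are
bimodules, and its higher morphisms are bimodule functors, transformations,
and so on \cite{JFS}. Thus $\hom(\one,\cB)$ is the $(n{+}1)$-category of
$\cB$-modules. In particular $\hom(\one,\one) = \KarCat$ and
$\id_\one = \Sigma^n\bC$. As in any Morita category, every algebra $\cA$ has
the dual $\cA^\op$, and the coevaluation
$$ i : \one \to \cA^e := \cA\boxtimes\cA^\op $$
is $\cA$ with its regular $\cA^e$-action (see e.g.\ \cite[\S2.2]{BJSS}).

\begin{definition}[\cite{JF}]
  An object $\cA\in\Mor$ is \define{multifusion} if it is fully dualizable:
  its evaluation and coevaluation have all iterated adjoints, as do the units
  and counits of those adjunctions, and so on through the
  $(n{+}1)$-morphisms. Its \define{centre} is the $n$-category
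  $$ \cZ(\cA) = \End_{\cA^e}(\cA) = \End(i). $$
  The centre is \define{trivial} if the functor $\Sigma^n\bC\to\cZ(\cA)$
  selecting $\id_i$ is an equivalence.
\end{definition}

We will apply \S\ref{sec.bicat} to the homotopy bicategory of $\Mor$. This
symmetric monoidal bicategory has the same objects and $1$-morphisms as
$\Mor$, and its $2$-morphisms are the equivalence classes of $2$-morphisms. An
object, $1$-morphism, or $2$-morphism is invertible in $\Mor$ exactly when it
is invertible in the homotopy bicategory.

\subsection{From trivial centre to invertibility}

\begin{theorem}[{\cite[Theorem 2]{JF}}]\label{thm.main}
  Let $n\geq0$ and $\cA\in\Mor$. Then $\cA$ is invertible exactly when $\cA$
  is multifusion and $\cZ(\cA)$ is trivial.
\end{theorem}

\begin{proof}
Under either hypothesis $i$ has a right adjoint $r$, say with unit $\eta$ and
counit $\epsilon$. The adjunction gives equivalences of $n$-categories
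$$ \cZ(\cA) = \End(i) \simeq \hom(\Sigma^n\bC, ri) \simeq ri, $$
the first of which sends $\id_i$ to $\eta$. They therefore identify the
functor $\Sigma^n\bC\to\cZ(\cA)$ selecting $\id_i$ with
$\eta:\Sigma^n\bC\to ri$. So $\cZ(\cA)$ is trivial if and only if $\eta$ is
invertible.

Suppose that $\cA$ is invertible. Then its evaluation and coevaluation are
equivalences. An equivalence has its inverse as an adjoint on both sides, and
the units and counits are again equivalences. Hence $\cA$ is fully dualizable
and $\eta$ is invertible.

Conversely, suppose that $\cA$ is multifusion and $\eta$ is invertible. Then
$\epsilon i$ is invertible by \eqref{eqn.triangle}. By
Proposition~\ref{prop.invert}, we only need some
$\tau:\id_{\cA^e}\Rightarrow ir$ with $\tau i$ invertible.

If $n\geq1$, then by the definition of ``multifusion'' the $2$-morphism
$\epsilon$ has an adjoint, which we take as $\tau$. Whiskering with $i$ is a
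functor $\hom(\cA^e,\cA^e)\to\hom(\one,\cA^e)$ of $(n{+}1)$-categories, and so
preserves adjunctions. Thus $\tau i$ is adjoint to the equivalence
$\epsilon i$, and is itself an equivalence.

If $n=0$, then ``multifusion'' means that $\cA$ is a finite-dimensional
separable algebra \cite{SPthesis}. So is $\cA^e\otimes(\cA^e)^\op$, and hence
all $\cA^e$-bimodules are semisimple. Choosing complements to the kernel and
image of the bimodule map $\epsilon$ gives a bimodule map $\tau$ with
$\epsilon\circ\tau\circ\epsilon=\epsilon$. Whiskering with $i$ and cancelling
gives $\tau i = (\epsilon i)^{-1}$.
\end{proof}

\begin{remark}
For $n\geq1$, linear categories entered only when we translated ``trivial
centre'' into ``$\eta$ is invertible.'' The rest of the argument shows that a
$3$-dualizable object of any symmetric monoidal higher category is invertible
as soon as $\eta$ is. In particular, the proof applies unchanged to fermionic
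topological orders, and over any ground field.
\end{remark}

\begin{remark}
The $2$-morphism $\tau$ cannot be omitted from Proposition~\ref{prop.invert},
even when $X$ is $2$-dualizable. In the derived Morita bicategory of dg
algebras over $\bC$, let $X$ be the algebra of upper triangular $2\times2$
matrices. It is smooth and proper. Its Hochschild cohomology $ri$ is $\bC$,
spanned by the unit, so $\eta$ is invertible. But its Hochschild homology,
which is the composite of coevaluation and evaluation, is two-dimensional, so
$X$ is not invertible.
\end{remark}

\end{document}
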